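\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Win}{W^{\mathrm{in}}}
\newcommand{\Wout}{W^{\mathrm{out}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{\textbf{Liouville theorems for $Q$-curvatures\\ that are monotone in one direction}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider positive solutions of
\[
(-\Delta)^\sigma u=K(x)u^{\frac{n+2\sigma}{n-2\sigma}}\quad\text{in }\R^n,\qquad 0<\sigma<n/2 .
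\]
When $K$ increases in a fixed direction, the Kazdan--Warner identity excludes solutions with fast decay, and the question is whether any other solutions exist. We prove that there are none if $K\ge0$ is a nonconstant monotone function of one variable or, more generally, if it is nonconstant and monotone along an open cone of directions. The solution is not assumed to be bounded or to have finite energy. For $\sigma\le1$ nothing is required of $K$ at infinity, and for $\sigma>1$ we require a lower bound that cannot simply be omitted. The result appears to be new even for the scalar curvature equation. For functions $K$ that lie between two positive constants and increase in a single direction, we show that bounded solutions are always excluded if and only if $n\le2\sigma+2$.
\end{abstract}

\section{Introduction}

A basic question of conformal geometry is which functions on $\R^n$, $n\ge3$, occur as the scalar curvature of a metric $u^{4/(n-2)}|dx|^2$. Up to a constant factor, one has to find a positive solution of $-\Delta u=Ku^{(n+2)/(n-2)}$. The systematic study of this equation began with Ni \cite{Ni} and Ding--Ni \cite{DN}. The conformally covariant operators of Graham--Jenne--Mason--Sparling \cite{GJMS} and Graham--Zworski \cite{GZ} define $Q$-curvatures of higher and fractional order. For these, the same question leads to
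\begin{equation}\label{pde}
(-\Delta)^\sigma u=K(x)u^{\frac{n+2\sigma}{n-2\sigma}}\quad\text{in }\R^n,
\end{equation}
where $n\ge2$ and $0<\sigma<n/2$. Let $\mathcal L_\sigma(\R^n)$ be the space of functions that are integrable against $(1+|x|)^{-n-2\sigma}$. We consider solutions $u\in\mathcal L_\sigma(\R^n)\cap C(\R^n)$ of \eqref{pde} in the sense of distributions.

Conformal vector fields give obstructions to solvability, as Kazdan--Warner \cite{KW} discovered. If $K$ and $\nabla K$ are bounded and $u=O(|x|^{2\sigma-n})$ at infinity, then dilations and translations yield
\begin{equation}\label{KW}
\int_{\R^n}(x\cdot\nabla K)\,u^{\frac{2n}{n-2\sigma}}\,dx=0,
\qquad
\int_{\R^n}\partial_1K\,u^{\frac{2n}{n-2\sigma}}\,dx=0 .
\end{equation}
The equation does not force such decay. Even when $K$ lies between two positive constants, solutions may be arbitrarily large near an isolated singularity, and hence near infinity; see Taliaferro \cite{T}. One therefore asks whether the two obstructions remain valid for all positive solutions.

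The first identity concerns functions $K$ that increase along rays from the origin. For these, non-existence without decay was proved by Ding--Ni \cite{DN}, Bianchi \cite{B} and Lin \cite{Lin1} when $\sigma=1$, and by Xu--Yang \cite{XY} for higher and fractional orders. The present paper deals with the second identity, which is not considered in \cite{XY}. When $\sigma>1$ we use their condition
\begin{equation}\label{lower}
K(x)\ge c|x|^{\alpha}\quad\text{for large }|x|,\qquad\text{with some }c>0\text{ and }\alpha>-2\sigma .
\end{equation}
It holds in particular if $\inf K>0$. Our first result answers the question for nonnegative curvatures that depend on one variable.

\begin{theorem}\label{thm1}
Let $0<\sigma<n/2$, and let $K(x)=K(x_1)$ be nonnegative, nondecreasing, nonconstant and of class $C^1$. If $\sigma>1$, assume also \eqref{lower}. Then the only nonnegative solution $u\in\mathcal L_\sigma(\R^n)\cap C(\R^n)$ of \eqref{pde} is $u\equiv0$.
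\end{theorem}

For $\sigma=1$, Lin \cite{Lin1,Lin2} proved non-existence for monotone functions $K(x_1)$ of special form, such as functions that are constant near each end of the real line, or odd powers of $x_1$. Du--Li \cite{DL}, and for $0<\sigma<1$ Chen--Zhu \cite{CZ} and Chen--Li--Zhu \cite{CLZ}, allowed all superlinear exponents. Their results concern bounded solutions, and coefficients that are nonpositive or negligible as $x_1\to-\infty$. Hypotheses of this kind provide a place where moving planes or spheres can be started. A general positive $K$ offers no such place, and we know of no earlier result that covers it, even for $\sigma=1$.

Theorem \ref{thm1} is the case $\gamma=1$ of a result for functions of all variables. Suppose that
\begin{equation}\label{cone}
\partial_1K\ge\gamma|\nabla K|\qquad\text{for some constant }\gamma\in(0,1].
\end{equation}
Equivalently, $K$ is nondecreasing in every direction $e_1+\xi$ with $|\xi|\le\gamma$. After a rotation, \eqref{cone} holds for example whenever $K$ is nondecreasing in each coordinate separately.

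\begin{theorem}\label{thm2}
Let $0<\sigma<n/2$, and let $K\in C^1(\R^n)$ be nonnegative, nonconstant, and satisfy \eqref{cone} in $\R^n$. If $\sigma>1$, assume also \eqref{lower}. Then the only nonnegative solution $u\in\mathcal L_\sigma(\R^n)\cap C(\R^n)$ of \eqref{pde} is $u\equiv0$.
\end{theorem}

Condition \eqref{lower} serves only to pass, after multiplying $u$ by a constant, to the integral equation
\begin{equation}\label{int}
u(x)=\int_{\R^n}\frac{K(y)\,u(y)^{\frac{n+2\sigma}{n-2\sigma}}}{|x-y|^{n-2\sigma}}\,dy .
\end{equation}
For \eqref{int} the theorem holds without it, but for \eqref{pde} it does not; see Remark \ref{rem:ode}. The main step is the following local form of the second identity in \eqref{KW}. Its constant depends neither on the size of $K$ nor on any modulus of continuity of $K$ or $\nabla K$.

\begin{theorem}\label{thm3}
Let $0<\sigma<n/2$, let $K\in C^1(\R^n)$ be nonnegative, and let $u$ be a positive continuous solution of \eqref{int}. If \eqref{cone} holds in $B_{4R}$, then
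\[
\int_{B_R}|\nabla K|\,u^{\frac{2n}{n-2\sigma}}\,dx\le C(n,\sigma,\gamma)\,R^{n-2\sigma-1}\Big(\inf_{B_R}u\Big)^2 .
\]
\end{theorem}

The proof uses the integral representation of Xu--Yang \cite{XY} and resembles their argument in outline. They pass to \eqref{int}, deduce from the monotonicity of $K$ along rays that $|x|^{(n-2\sigma)/2}u$ is monotone, use this to rule out bubbles, and conclude from the sign of a Pohozaev integral. Singular solutions never have to be classified. Condition \eqref{cone} is a local version of their hypothesis: in any ball $B_r(z)$, the function $K$ is nondecreasing along the rays issuing from $z-(r/\gamma)e_1$.

This centre moves with the ball, so their moving sphere argument is not available. We use a localized Pohozaev identity instead, and obtain the monotonicity of an averaged form of $|x-z|^{(n-2\sigma)/2}u$ around each bubble. It follows that bubbles stay apart at the scale on which $K$ varies. We then test with a translation field whose cutoff is constant near each bubble, and absorb the error terms into the integral that is being estimated.

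Several ingredients have well-known precedents. The separation of bubbles is modelled on the theory of isolated simple blow-up points of Schoen and Y.Y.~Li \cite{Li95}, which Jin--Li--Xiong \cite{JLX} carried over to integral equations. That a nonvanishing gradient of $K$ hinders blow-up goes back to this theory and to Chen--Lin \cite{CL}. Localized identities for Riesz potentials are also central to the recent work on the Lane--Emden conjecture \cite{OAI,Le}.

It remains to see what happens when the cone shrinks to a single direction. We consider the class
\begin{equation}\label{single}
K\in C^1(\R^n),\qquad 0<\inf K\le\sup K<\infty,\qquad \partial_1K\ge0,\qquad \partial_1K\not\equiv0 .
\end{equation}
Here the answer depends on the dimension.

\begin{theorem}\label{thm4}
Let $0<\sigma<n/2$ and let $K$ satisfy \eqref{single}. If $n\le2\sigma+2$, then \eqref{pde} has no bounded positive continuous solution. If $n<2\sigma+1$, it has no positive solution in $\mathcal L_\sigma(\R^n)\cap C(\R^n)$.
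\end{theorem}

\begin{theorem}\label{thm5}
Let $\sigma>0$ and $n>2\sigma+2$. There is a smooth function $K$ satisfying \eqref{single}, with $\partial_1K>0$ everywhere, for which \eqref{pde} has a bounded positive smooth solution.
\end{theorem}

For scalar curvature, monotonicity in a single direction thus excludes bounded solutions exactly when $n=3$ or $4$, while monotonicity along a cone excludes all solutions in every dimension.

\begin{remark}
We do not decide whether a function satisfying \eqref{single} can admit an unbounded solution when $2\sigma+1\le n\le2\sigma+2$. We also do not treat sign-changing $K$.
\end{remark}

Section \ref{S2} contains the integral representation and the Pohozaev identity, and Section \ref{S3} the blow-up analysis. Theorems \ref{thm1}--\ref{thm3} are proved in Section \ref{S4}, and Theorems \ref{thm4} and \ref{thm5} in Section \ref{S5}.

\section{Integral representation and a Pohozaev identity}\label{S2}

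We write
\[
a=\frac{n-2\sigma}{2},\qquad p=\frac{n+2\sigma}{n-2\sigma},\qquad Ig(x)=\int_{\R^n}\frac{g(y)}{|x-y|^{2a}}\,dy ,
\]
so that $a(p-1)=2\sigma$ and $a(p+1)=n$. We rely on three known results.

\begin{itemize}
\item[(A)] (Xu--Yang \cite[Theorem 2.5]{XY}.) Let $K\ge0$ be continuous and satisfy \eqref{lower}. Then every nonnegative solution $u\in\mathcal L_\sigma(\R^n)\cap C(\R^n)$ of \eqref{pde} satisfies $u=c_{n,\sigma}I(Ku^p)$, where $c_{n,\sigma}>0$.
\item[(B)] (Riesz decomposition; see \cite[Chapter I]{La} and \cite[Section 2]{Si}.) Let $\sigma\le1$. If $0\le u\in\mathcal L_\sigma(\R^n)\cap C(\R^n)$ and $(-\Delta)^\sigma u=g$ with $g\ge0$ continuous, then $u=c_{n,\sigma}Ig+b$ for a constant $b\ge0$.
\item[(C)] (Chen--Li--Ou \cite{CLO}, Y.Y.~Li \cite{Li04}.) The positive continuous solutions of $U=I(U^p)$ are the \emph{bubbles}
\[
U(x)=c_0\Big(\frac{\lambda}{\lambda^2+|x-x_0|^2}\Big)^{a},\qquad \lambda>0,\quad x_0\in\R^n,\quad c_0=c_0(n,\sigma).
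\]
\end{itemize}

From now on, unless \eqref{pde} is mentioned, a \emph{solution} is a positive continuous function $u$ with
\[
u=If,\qquad f:=Ku^p,\qquad 0\le K\in C^1(\R^n).
\]
Locally, $I$ improves H\"older regularity by any order less than $2\sigma$. A finite bootstrap therefore gives $u,f\in C^1(\R^n)$. The equation and condition \eqref{cone} are preserved by translations and by the changes
\begin{equation}\label{scaling}
(u,K)\mapsto\big(d^{a}u(d\,\cdot),K(d\,\cdot)\big),\qquad (u,K)\mapsto(d\,u,d^{1-p}K),\qquad d>0 .
\end{equation}

The size of $u$ at scale $r$ will be measured by the truncated potential
\[
v(x,r)=\int_{\R^n}\frac{f(y)}{\max\{r,|x-y|\}^{2a}}\,dy .
\]
It is positive, nonincreasing in $r$, and at most $u(x)$. If $t\ge1$ and $|x-z|\le tr$, then $\max\{tr,|x-y|\}\le2t\max\{r,|z-y|\}$ for all $y$. This inequality, and the same one with $x$ and $z$ exchanged, give
\begin{equation}\label{compare}
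v(z,r)\le(2t)^{2a}v(x,tr),\qquad v(x,r)\le(2t)^{2a}u(z)\qquad\text{if }t\ge1,\ |x-z|\le tr .
\end{equation}
In particular $v(x,r)\ge r^{-2a}\int_{B_r(x)}Ku^p\ge c\,r^{-2a}v(x,r)^p\int_{B_r(x)}K$, that is,
\begin{equation}\label{universal}
v(x,r)^{p-1}\int_{B_r(x)}K\,dy\le C(n,\sigma)\,r^{2a}.
\end{equation}

\begin{lemma}\label{harnack}
Let $u$ be a solution with $Ku^{p-1}\le Ar^{-2\sigma}$ in $B_r(x)$. Then $u(x)\le C(n,\sigma,A)\,v(x,r)$.
\end{lemma}

\begin{proof}
Let $z$ maximize $(r-|y-x|)^{2a}u(y)$ over $y\in\overline{B_r(x)}$, and put $d=r-|z-x|>0$. Then $u\le2^{2a}u(z)$ in $B_{d/2}(z)$. For $0<\theta\le1/2$ we get
\[
u(z)\le\int_{B_{\theta d}(z)}\frac{f(y)}{|z-y|^{2a}}\,dy+v(z,\theta d)\le CA\theta^{2\sigma}u(z)+v(z,\theta d).
\]
Fix $\theta$ with $CA\theta^{2\sigma}\le1/2$, and apply \eqref{compare} with $t=r/(\theta d)$. This gives
\[
r^{2a}u(x)\le d^{2a}u(z)\le2d^{2a}v(z,\theta d)\le2(2r/\theta)^{2a}v(x,r).\qedhere
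\]
\end{proof}

We introduce a symmetric measure on $\R^n\times\R^n$ and its marginal:
\[
d\cE=\frac{f(x)f(y)}{|x-y|^{2a}}\,dx\,dy,\qquad E(D)=\cE(D\times\R^n)=\int_DKu^{p+1}dx .
\]
The measure $E$ is finite on bounded sets.

\begin{lemma}\label{pohozaev}
Let $u$ be a solution and let $X$ be a compactly supported Lipschitz vector field. Then
\[
\int_{\R^n}(X\cdot\nabla K)\,u^{p+1}dx=\iint S_X\,d\cE,
\]
where
\[
S_X(x,y)=n\,\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}-\frac{\dv X(x)+\dv X(y)}{2}.
\]
\end{lemma}

\begin{proof}
Let $u_\varepsilon=f*(|\cdot|^2+\varepsilon^2)^{-a}$. Differentiating under the integral sign and symmetrizing, we find
\[
\int fX\cdot\nabla u_\varepsilon\,dx=-a\iint\frac{(X(x)-X(y))\cdot(x-y)}{(|x-y|^2+\varepsilon^2)^{a+1}}\,f(x)f(y)\,dx\,dy .
\]
Let $\varepsilon\to0$. On the right, the integrand is bounded by a multiple of the density of $\cE$, and it vanishes unless $x$ or $y$ lies in the support of $X$. So dominated convergence applies. The left side equals $-\int\dv(fX)u_\varepsilon$, and $u_\varepsilon\uparrow u$. Hence it tends to
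\[
\int fX\cdot\nabla u\,dx=-\frac1{p+1}\int(X\cdot\nabla K+K\dv X)\,u^{p+1}dx .
\]
The lemma follows from $a(p+1)=n$ and the symmetry of $\cE$.
\end{proof}

Taking $X=\phi e_1$, with $\phi$ Lipschitz and compactly supported, we obtain
\begin{equation}\label{flux}
\int_{\R^n}\phi\,\partial_1K\,u^{p+1}dx\le n\iint\frac{|\phi(x)-\phi(y)|}{|x-y|}\,d\cE+\int_{\R^n}|\nabla\phi|\,dE .
\end{equation}

\section{Local blow-up analysis}\label{S3}

In this section and the next, $M=1+12/\gamma$. Constants depend only on $n$, $\sigma$ and $\gamma$ unless we say otherwise. The first lemma bounds the interaction of a ball with its complement by the energy of a surrounding annulus.

\begin{lemma}\label{neck}
Let $u$ be a solution and suppose that \eqref{cone} holds in $B_{2r}(z)$. Then
\[
\cE\big(B_r(z)\times B_r(z)^c\big)\le C\,E\big(B_{Mr}(z)\setminus B_r(z)\big).
\]
\end{lemma}

\begin{proof}
We may take $z=0$. Let
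\[
\chi(x)=\min\{1,(2-|x|/r)_+\},\qquad X(x)=\chi(x)\Big(x+\frac{2r}{\gamma}e_1\Big).
\]
By \eqref{cone}, $X\cdot\nabla K\ge0$. The Lipschitz constant of $X$ is at most $1+4/\gamma$, so $|S_X|\le C$. Moreover, $S_X$ vanishes on $B_r\times B_r$ and on $B_{Mr}^c\times B_{Mr}^c$. If $x\in B_r$ and $y\notin B_{Mr}$, then $|X(x)|\le3r/\gamma$ and $|x-y|\ge12r/\gamma$, so that
\[
S_X(x,y)=n\,\frac{X(x)\cdot(x-y)}{|x-y|^2}-\frac n2\le-\frac n4 .
\]
Up to order, every remaining pair has a point in $B_{Mr}\setminus B_r$. Lemma \ref{pohozaev} therefore gives
\[
0\le-\frac n2\,\cE(B_r\times B_{Mr}^c)+C\,E(B_{Mr}\setminus B_r).
\]
Finally, $\cE(B_r\times(B_{Mr}\setminus B_r))\le E(B_{Mr}\setminus B_r)$.
\end{proof}

The function $W(z,r)=r^av(z,r)$ plays the role that $|x|^au(x)$ has in \cite{XY}. It splits as $W=\Win+\Wout$, where
\[
\Win(z,r)=r^{-a}\int_{B_r(z)}f\,dy,\qquad \Wout(z,r)=r^{a}\int_{B_r(z)^c}\frac{f(y)}{|y-z|^{2a}}\,dy .
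\]
These quantities are invariant under the dilations in \eqref{scaling}. When the sum is differentiated in $r$, the two boundary terms cancel, and we get
\begin{equation}\label{Wprime}
r\,\partial_rW=a\,(\Wout-\Win).
\end{equation}

\begin{lemma}\label{monotone}
For each $A>0$ there are $\delta_0,C>0$, depending on $n,\sigma,\gamma,A$, with the following property. Let $u$ be a solution. Suppose that in $B_{2Mr_1}(z)$ we have \eqref{cone}, $K\le2$ and $u(x)\le A|x-z|^{-a}$. If
\[
W(z,r_0)\le\delta_0\quad\text{and}\quad\Wout(z,r_0)<\Win(z,r_0)\qquad\text{for some }r_0\in(0,r_1),
\]
then $W(z,\cdot)$ is decreasing on $[r_0,r_1]$, and
\[
\Wout(z,r_1)\le C\,W(z,r_0)^{p-1}\,\Win(z,r_1).
\]
\end{lemma}

\begin{proof}
Let $r\le r_1$ and $x\in B_{Mr}(z)\setminus B_r(z)$. In $B_{r/2}(x)$ we have $Ku^{p-1}\le Cr^{-2\sigma}$. Lemma \ref{harnack} and \eqref{compare} give $u(x)\le Cv(z,r)$. Thus
\[
E(B_{Mr}(z)\setminus B_r(z))\le Cr^nv(z,r)^{p+1}=CW(z,r)^{p+1}.
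\]
If $x\in B_r(z)$ and $y\notin B_r(z)$, then $|x-y|\le2|y-z|$. Hence Lemma \ref{neck} yields
\begin{equation}\label{product}
\Win\,\Wout\le C_1W^{p+1}\qquad\text{for }0<r\le r_1 .
\end{equation}
Choose $\delta_0$ with $4C_1\delta_0^{p-1}<1$. By \eqref{product}, the equality $\Win=\Wout$ cannot hold at a radius where $W\le\delta_0$. By \eqref{Wprime}, $W$ decreases as long as $\Wout<\Win$. So this inequality persists on all of $[r_0,r_1]$. In particular $W\le2\Win$ there, and \eqref{product} gives $\Wout\le4C_1W^{p-1}\Win$.
\end{proof}

The next lemma is standard (compare \cite{JLX}). We include its short proof.

\begin{lemma}\label{limit}
Let $u_k$ be solutions with coefficients $K_k$. Suppose that $K_k\to1$ locally uniformly and that $(u_k)$ is locally uniformly bounded. Then a subsequence converges locally uniformly to zero or to a bubble.
\end{lemma}

\begin{proof}
For $R>0$ write $u_k=I(f_k1_{B_R})+h_{k,R}$. The first terms form an equicontinuous family, because the $f_k$ are uniformly bounded in $B_R$. In $B_{R/2}$ we have $0\le h_{k,R}\le u_k$ and $|\nabla h_{k,R}|\le(4a/R)h_{k,R}$. So a subsequence of $(u_k)$ converges locally uniformly to some $U\ge0$.

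The function $U-I(U^p1_{B_R})$ is nonnegative, and its Lipschitz constant on any fixed ball is $O(1/R)$. Letting $R\to\infty$, we get $U=I(U^p)+b$ with a constant $b\ge0$. If $b>0$, then $I(U^p)\ge I(b^p)=\infty$. Hence $b=0$, and (C) applies unless $U\equiv0$.
\end{proof}

We say that $K$ is \emph{$\eta$-flat} on a ball $B$ if $\inf_BK\ge(1-\eta)\sup_BK$. This property passes to every ball contained in $B$. Put
\[
w=K^{\frac1{p-1}}u,\qquad\Lambda=2c_0 .
\]
A bubble satisfies $U(x)\le c_0(2|x-x_0|)^{-a}$, and therefore
\begin{equation}\label{twobubble}
|y-z|^a\min\{U(y),U(z)\}\le c_0\qquad\text{for all }y,z .
\end{equation}
We now show that solutions obey a similar bound wherever $K$ is flat.

\begin{proposition}\label{twopoint}
There is $\eta=\eta(n,\sigma,\gamma)\in(0,1/2)$ with the following property. Let $u$ be a solution and let $y\ne z$. If $K$ is $\eta$-flat and satisfies \eqref{cone} on $B_{|y-z|/\eta}(y)$, then
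\[
|y-z|^a\min\{w(y),w(z)\}\le\Lambda .
\]
\end{proposition}

\begin{proof}
Call a pair $(y,z)$ \emph{bad} if this inequality fails. Suppose that there are $\eta_k\to0$, solutions $u_k$ and bad pairs $(y_k,z_k)$ that satisfy the hypotheses with $\eta=\eta_k$.

\medskip
\noindent\emph{Step 1. Choice of the pairs.}
We use a doubling argument as in \cite{PQS}. Let $d_k=|y_k-z_k|$. If there is a bad pair $(y',z')$ with $|y'-z'|\le d_k/2$ and $|y'-y_k|\le d_k/(2\eta_k)$, we replace $(y_k,z_k)$ by it. The hypotheses are preserved, because $B_{|y'-z'|/\eta_k}(y')\subset B_{d_k/\eta_k}(y_k)$. Since $w_k$ is bounded on the original ball, only finitely many replacements are possible.

After the last one, we translate and use \eqref{scaling} to arrange that $y_k=0$, $|z_k|=1$ and $K_k(0)=1$. Then $\sup_{B_{1/\eta_k}}|K_k-1|\to0$. We may assume that $z_k\to z_\infty$. We have
\begin{equation}\label{two}
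\liminf_{k\to\infty}\min\{u_k(0),u_k(z_k)\}\ge\Lambda,
\end{equation}
and, for large $k$,
\begin{equation}\label{nobad}
|y-z|^a\min\{u_k(y),u_k(z)\}\le2\Lambda\qquad\text{if }|y|\le\frac1{2\eta_k},\ |y-z|\le\frac12 .
\end{equation}

\noindent\emph{Step 2. Behaviour at a blow-up point.}
Suppose that, along a subsequence, $x_k\to\xi$ and $u_k(x_k)\to\infty$. Let $r_1=1/(16M)$. We claim that there are points $\xi_k\to\xi$ with
\begin{equation}\label{claim}
W_k(\xi_k,r_1)\to0,\qquad \Wout_k(\xi_k,r_1)=o\big(\Win_k(\xi_k,r_1)\big).
\end{equation}
Let $\xi_k$ be a maximum point of $u_k$ on $\overline{B_{1/4}(\xi)}$. Applying \eqref{nobad} to $\xi_k$ and $x_k$ shows that $\xi_k\to\xi$. A second application gives $u_k(x)\le2\Lambda|x-\xi_k|^{-a}$ in $B_{1/8}(\xi_k)=B_{2Mr_1}(\xi_k)$.

Put $\varepsilon_k=u_k(\xi_k)^{-1/a}$. By Lemma \ref{limit}, the functions $\varepsilon_k^au_k(\xi_k+\varepsilon_k\,\cdot)$ converge to the unique bubble $U$ with $U(0)=\max U=1$. Note that
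\[
\Wout(z,r)=r^a\Big(u(z)-\int_{B_r(z)}|y-z|^{-2a}f\,dy\Big).
\]
Hence, for fixed $T$, both $\Win_k(\xi_k,T\varepsilon_k)$ and $\Wout_k(\xi_k,T\varepsilon_k)$ converge to the corresponding quantities for $U$ at $(0,T)$. For large $T$ these limits are comparable to $T^{-a}$ and $T^{-a-2\sigma}$, respectively. So for any $\delta\in(0,\delta_0]$ we can choose $T$ such that, for all large $k$, Lemma \ref{monotone} applies with $A=2\Lambda$, $r_0=T\varepsilon_k$ and $W_k(\xi_k,r_0)\le\delta$. Since $\delta$ is arbitrary, \eqref{claim} follows.

\medskip
\noindent\emph{Step 3. Conclusion.}
If $(u_k)$ were locally uniformly bounded, Lemma \ref{limit} and \eqref{two} would contradict \eqref{twobubble}. So, along a subsequence, there is a blow-up point $\xi$. In this step constants may depend on the sequence, but not on $k$. One of the points $0$ and $z_\infty$, call it $\zeta$, satisfies $|\zeta-\xi|\ge1/2$. By \eqref{two} there are $\zeta_k\to\zeta$ with $u_k(\zeta_k)\ge\Lambda/2$.

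If $(u_k)$ is bounded on $B_{1/8}(\zeta)$, then Lemma \ref{harnack}, \eqref{compare} and \eqref{claim} give
\[
u_k(\zeta_k)\le Cv_k(\zeta_k,1/16)\le Cv_k(\xi_k,r_1)\to0,
\]
which is impossible. Otherwise, along a further subsequence, there is a second blow-up point $\xi'\in\overline{B_{1/8}(\zeta)}$. Let $\xi_k'\to\xi'$ be given by Step 2. The balls $B_{r_1}(\xi_k)$ and $B_{r_1}(\xi'_k)$ are disjoint and lie in a fixed bounded set. Therefore
\[
\Win_k(\xi_k',r_1)\le C\,\Wout_k(\xi_k,r_1)=o\big(\Win_k(\xi_k,r_1)\big).
\]
The same holds with $\xi_k$ and $\xi_k'$ exchanged. Both quantities are positive, so this is a contradiction.
\end{proof}

\section{Liouville theorem for \texorpdfstring{$Q$}{Q}-curvature monotone along a cone}\label{S4}

Under \eqref{cone}, the oscillation of $K$ on a ball is controlled by the integral of $\partial_1K$ over a larger ball.

\begin{lemma}\label{oscillation}
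If \eqref{cone} holds in $B_{3r/\gamma}(x)$, then
\[
\osc_{B_r(x)}K\le C(n)\,r^{1-n}\int_{B_{3r/\gamma}(x)}\partial_1K\,dy .
\]\end{lemma}

\begin{proof}
Let $T=2r/\gamma$, and let $\xi\perp e_1$ with $|\xi|<r$. For $y\in B_r(x)$ we have $|x+\xi-y|\le\gamma T$. So \eqref{cone} gives
\[
K(x+\xi-Te_1)\le K(y)\le K(x+\xi+Te_1).
\]
Hence the oscillation is at most $\int_{-T}^T\partial_1K(x+\xi+se_1)\,ds$. Averaging over $\xi$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
For $D\subset B_{4R}$ put $F(D)=\int_D\partial_1K\,u^{p+1}dx$. This is a finite nonnegative measure. Fix $R\le s<t\le2R$ and $0<\delta\le\gamma/24$, and set
\[
h=t-s,\qquad L=\delta h .
\]
No constant below depends on $s$, $t$ or $\delta$. ``Flat'' means $\eta$-flat, with $\eta$ as in Proposition \ref{twopoint}.

\medskip
\noindent\emph{Step 1. The scale on which $K$ varies.}
Choose $\ell_0\in(0,L)$ so small that $\ell_0^aw\le\Lambda$ in $B_{3R}$. The constants will not depend on $\ell_0$ either. With $\sup\emptyset=0$, define
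\[
\ell(x)=\max\Big\{\ell_0,\ \sup\{r\in(0,L]:K\text{ is flat on }B_r(x)\}\Big\}.
\]
Because flatness passes to smaller balls, $\ell$ is $1$-Lipschitz and has the following properties:
\begin{itemize}
\item[(i)] if $\ell(x)>\ell_0$, then $K$ is flat on $B_{\ell(x)}(x)$;
\item[(ii)] if $\ell(x)<L$, then $K$ is not flat on $B_{2\ell(x)}(x)$, and so $\eta K(x)\le\osc_{B_{2\ell(x)}(x)}K$.
\end{itemize}

\noindent\emph{Step 2. Covering the bubbles.}
Let $\kappa=\eta/(8M)$ and
\[
Z=\{x\in B_{3R}:(\kappa\ell(x)/2)^aw(x)>\Lambda\}.
\]
On $Z$ we have $\ell>\ell_0$. Let $y,z\in Z$ with $0<|y-z|\le\eta\ell(z)$. Then $\ell(y)\le2\ell(z)$, so $\min\{w(y),w(z)\}>\Lambda(\kappa\ell(z))^{-a}$. By (i), Proposition \ref{twopoint} applies on $B_{|y-z|/\eta}(z)\subset B_{4R}$. We conclude that
\begin{equation}\label{gap}
y,z\in Z,\quad|y-z|\le\eta\ell(z)\qquad\Longrightarrow\qquad|y-z|<\kappa\ell(z).
\end{equation}

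Choose a maximal family of points $z_j\in Z$ such that the balls $B_{\eta\ell_j/4}(z_j)$ are pairwise disjoint, where $\ell_j=\ell(z_j)$. The family is finite, and it may be empty. For each $y\in Z$ there is a $j$ with
\[
|y-z_j|\le\frac\eta4\big(\ell(y)+\ell_j\big)\le\frac\eta4\big(2\ell_j+|y-z_j|\big).
\]
Then $|y-z_j|\le\eta\ell_j$, and \eqref{gap} shows that $Z\subset\bigcup_jB_{\kappa\ell_j}(z_j)$. Put
\[
r_j=2\kappa\ell_j,\qquad D_j=B_{r_j}(z_j),\qquad D_j^*=B_{Mr_j}(z_j),\qquad G=B_{s+3h/4}\setminus\bigcup_jD_j .
\]
Since $Mr_j=\eta\ell_j/4$, the balls $D_j^*$ are pairwise disjoint. Their diameters are less than $L\le h/8$.

Let $x\in G$. For each $j$ we have $|x-z_j|\ge2\kappa\ell_j$, and hence $\ell(x)\le\ell_j+|x-z_j|\le|x-z_j|/\kappa$. So the distance from $x$ to $B_{\kappa\ell_j}(z_j)$ is at least $|x-z_j|/2\ge\kappa\ell(x)/2$. It follows that $B_{\kappa\ell(x)/2}(x)\subset B_{3R}\setminus Z$. In this ball $\ell\ge\ell(x)/2$, and thus $Ku^{p-1}=w^{p-1}\le C\ell(x)^{-2\sigma}$. Lemma \ref{harnack} and \eqref{compare} now give
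\begin{equation}\label{good}
u(x)\le Cv(x,\ell(x))\qquad\text{for }x\in G .
\end{equation}

\noindent\emph{Step 3. A cutoff that is constant near the bubbles.}
Let $\psi:\R^n\to[0,1]$ be $(4/h)$-Lipschitz, equal to $1$ on $B_{s+h/4}$ and equal to $0$ outside $B_{s+h/2}$. Define
\[
\phi=\psi+\sum_j\chi_j\,\big(\psi(z_j)-\psi\big),\qquad \chi_j(x)=\min\{1,(2-|x-z_j|/r_j)_+\}.
\]
Then $0\le\phi\le1$ and $|\nabla\phi|\le12/h$. The function $\phi$ is constant on each $D_j$, equals $1$ on $B_s$, and vanishes outside $\Omega=B_{s+5h/8}$.

If $\phi(x)\ne\phi(y)$, then one of the two points, say $x$, lies in $\Omega$. Either $x\in G$, or $x\in D_j$ and $y\notin D_j$ for some $j$. Also, $\nabla\phi=0$ almost everywhere outside $G$. So \eqref{flux} yields
\[
F(B_s)\le\frac Ch\Big(E(G)+\sum_{D_j\cap\Omega\ne\emptyset}\cE(D_j\times D_j^c)\Big).
\]
By Lemma \ref{neck}, each term of the sum is at most $CE(D_j^*\setminus D_j)$. These annuli are pairwise disjoint and contained in $G$. Using \eqref{good}, we arrive at
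\begin{equation}\label{key}
F(B_s)\le\frac ChE(G)\le\frac Ch\int_GK(x)\,v(x,\ell(x))^{p+1}dx .
\end{equation}

\noindent\emph{Step 4. Absorption.}
First let $x\in G$ with $\ell:=\ell(x)<L$. We have $6\ell/\gamma\le h/4$, so $B_{6\ell/\gamma}(x)\subset B_t$. By \eqref{compare}, $u\ge c\,v(x,\ell)$ in this ball. Property (ii) and Lemma \ref{oscillation} give
\[
K(x)v(x,\ell)^{p+1}\le C\ell^{1-n}F\big(B_{6\ell/\gamma}(x)\big)\le C\int_{B_t\cap B_{6L/\gamma}(x)}\frac{dF(y)}{|x-y|^{n-1}} .
\]
By Fubini's theorem, the integral over all such $x$ is at most $CL\,F(B_t)$.

Next let $x\in G$ with $\ell(x)=L$. By (i) and \eqref{universal}, $K(x)v(x,L)^{p-1}\le CL^{-2\sigma}$. By \eqref{compare}, $v(x,L)\le C(R/L)^{2a}v(0,R)$. Since $n=2\sigma+2a$, the integral over all such $x$ is at most
\[
C(R/L)^{N}R^{2a}v(0,R)^2,\qquad N:=2\sigma+4a .
\]
Inserting both bounds into \eqref{key}, we obtain
\[
F(B_s)\le C\delta\,F(B_t)+C\delta^{-N}\Big(\frac R{t-s}\Big)^{N+1}R^{2a-1}v(0,R)^2 .
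\]
Now fix $\delta$ so that the first coefficient is at most $2^{-N-2}$. Iterating along the radii $s_i=(2-2^{-i})R$, we find for every $k\ge1$
\[
F(B_R)\le2^{-(N+2)k}F(B_{2R})+CR^{2a-1}v(0,R)^2\sum_{i=0}^{k-1}2^{-i}.
\]
Since $F(B_{2R})<\infty$, we may let $k\to\infty$ and get
\begin{equation}\label{final}
\gamma\int_{B_R}|\nabla K|\,u^{p+1}dx\le F(B_R)\le CR^{2a-1}v(0,R)^2 .
\end{equation}
The theorem follows, because $v(0,R)\le2^{2a}\inf_{B_R}u$ by \eqref{compare}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
It suffices to prove Theorem \ref{thm2}. Suppose that $u\not\equiv0$, and choose $x_*$ with $K(x_*)>0$. By \eqref{cone}, $K\ge K(x_*)$ in $B_{\gamma t}(x_*+te_1)$ for every $t>0$. Hence
\begin{equation}\label{mass}
\int_{B_R}K\,dx\ge cR^n\qquad\text{for large }R .
\end{equation}
In particular $IK\equiv\infty$, so the constant $b$ in (B) must vanish. Using (A) if $\sigma>1$ and (B) if $\sigma\le1$, we see that a constant multiple of $u$ solves \eqref{int}. This multiple, again denoted by $u$, is then positive everywhere.

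By \eqref{universal} and \eqref{mass}, $v(0,R)\le CR^{-a}$ for large $R$, where $C$ now depends on $K$. So \eqref{final} gives
\[
\int_{B_R}|\nabla K|\,u^{p+1}dx\le\frac CR .
\]
Letting $R\to\infty$, we conclude that $\nabla K\equiv0$, contrary to the hypothesis.
\end{proof}

\begin{remark}\label{rem:ode}
Theorem \ref{thm1} is false for $\sigma=2$ if \eqref{lower} is omitted. Let $K(t)$ be smooth and nondecreasing, with $K=0$ for $t\le0$ and $K=1$ for $t\ge1$. For a suitable $c>0$ and any $T>0$, the function $y=c(t+T)^{-4/(p-1)}$ solves $y''''=K|y|^{p-1}y$ on $[1,\infty)$. If $T$ is large, its Cauchy data at $t=1$ are small, so it extends to $[0,1]$ as a solution. It then extends to $t\le0$ as a cubic polynomial. The inequalities $(-1)^jy^{(j)}>0$, $0\le j\le3$, persist as $t$ decreases. Thus $u(x)=y(x_1)$ is a positive solution of \eqref{pde} in $\mathcal L_2(\R^n)$.
\end{remark}

\section{Liouville theorem for \texorpdfstring{$Q$}{Q}-curvature monotone in a single direction}\label{S5}

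In terms of $a$, the conditions $n\le2\sigma+2$ and $n<2\sigma+1$ read $a\le1$ and $2a<1$.

\begin{proof}[Proof of Theorem \ref{thm4}]
By (A), we may assume that $u$ is a positive solution of \eqref{int}. Let $dF=\partial_1K\,u^{p+1}dx$. We will show that $F=0$, which contradicts \eqref{single}. Constants may now depend on $\inf K$ and $\sup K$. By \eqref{universal},
\begin{equation}\label{growth}
v(x,r)\le Cr^{-a},\qquad\int_{B_r(x)}f\,dy\le Cr^a\qquad\text{for all }x\in\R^n,\ r>0 .
\end{equation}

\noindent\emph{Case 1. $u$ is bounded and $a<1$.}
With a standard cutoff, \eqref{flux} and \eqref{growth} give
\[
F(B_R)\le\frac CRE(B_{2R})\le C\|u\|_\infty R^{a-1}\to0\qquad\text{as }R\to\infty .
\]

\noindent\emph{Case 2. $u$ is bounded and $a=1$.}
Here $p=n-1$. Fix $\delta>0$. By \eqref{growth} there is $L>0$ with $v(x,L)\le\delta/2$ for all $x$. Let
\[
\Sigma=\{u>\delta\},\qquad\Omega=\bigcup_{x\in\Sigma}B_L(x).
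\]
For $x\in\Sigma$ we have $\int_{B_L(x)}|x-y|^{-2}f\,dy\ge u(x)-v(x,L)\ge\delta/2$. Since $f$ is bounded and $n>2$, it follows that
\begin{equation}\label{unitmass}
\int_{B_{2L}(x)}f\,dy\ge c\qquad\text{for all }x\in\Omega .
\end{equation}
In this case, lower case constants $c,c_1>0$ may depend on $\delta$, $L$ and $u$, while $C$ does not.

Let $\rho(x)$ be the infimum, over polygonal paths from $0$ to $x$, of the length of the part of the path outside $\Omega$. The function $\rho$ is $1$-Lipschitz, and it is constant on $B_L(x)$ for each $x\in\Sigma$. We claim that, for large $R$,
\begin{equation}\label{rho}
\rho\ge R/4\qquad\text{outside }B_R .
\end{equation}

If not, there is a path $\Gamma$ from $0$ to $\partial B_R$ whose length outside $\Omega$ is less than $R/4$. Let $L\le r\le R/12$. For $0\le i<\lfloor R/(2r)\rfloor$, let $x_i$ be the first point of $\Gamma$ with $|x_i|=2ir$. Let $\Gamma_i$ be the part of $\Gamma$ from $x_i$ until it first leaves $B_r(x_i)$. The balls $B_r(x_i)$ are disjoint and lie in $B_R$. At most $R/(3r)$ of the $\Gamma_i$ have length $3r/4$ or more outside $\Omega$, so at least $R/(12r)$ indices remain.

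For each remaining index, the set $\{|x-x_i|:x\in\Gamma_i\cap\Omega\}$ has measure at least $r/4$. It therefore contains at least $r/(32L)$ numbers at mutual distance $4L$ or more. By \eqref{unitmass}, $\int_{B_{3r}(x_i)}f\ge cr$, and hence $u\ge c_1/r$ in $B_r(x_i)$. We have shown that
\[
\big|\{u\ge c_1/r\}\cap B_R\big|\ge cR\,r^{n-1}\qquad\text{for }L\le r\le R/12 .
\]
Since $p=n-1$, the layer cake formula gives $\int_{B_R}u^p\ge cR\log\frac R{12L}$. For large $R$ this contradicts \eqref{growth}, and \eqref{rho} is proved.

Now let $\phi=(1-4\rho/R)_+$. It is $(4/R)$-Lipschitz and vanishes outside $B_R$. For every $x$,
\[
\int_{\R^n}\frac{|\phi(x)-\phi(y)|}{|x-y|}\,\frac{f(y)}{|x-y|^{2}}\,dy\le\frac{4\delta}R .
\]
Indeed, the left side is at most $4u(x)/R$ if $x\notin\Sigma$, and at most $4v(x,L)/R$ if $x\in\Sigma$. Also $|\nabla\phi|u\le4\delta/R$, because $\nabla\phi=0$ on $\Sigma$. By \eqref{flux}, the symmetry of $\cE$ and \eqref{growth},
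\[
\int\phi\,dF\le\frac{C\delta}R\int_{B_R}f\,dx\le C\delta .
\]
As $R\to\infty$ we have $\phi\uparrow1$, so $F(\R^n)\le C\delta$. Since $\delta$ is arbitrary, $F=0$.

\medskip
\noindent\emph{Case 3. $2a<1$.}
It suffices to prove $F(B_1)\le C$ with a constant that depends only on $n$, $\sigma$, $\inf K$ and $\sup K$. Applied to $R^au(R\,\cdot)$, this bound gives $F(B_R)\le C/R$.

Let $\nu$ be the image of the measure $f1_{B_3}dx$ under the map $x\mapsto|x|$. Its mass is at most $C$. By the weak type inequality for the maximal function, there is $r\in(1,2)$ such that $\nu((r-t,r+t))\le Ct$ for all $t>0$. Hence
\[
\int_{B_3}\big||y|-r\big|^{-\theta}f(y)\,dy\le C_\theta\qquad\text{for }0<\theta<1 .
\]
We use this with $\theta=2a$ and with $\theta=a+1/2$. The contribution of $|y|\ge3$ is controlled by $v(0,1)\le C$. The first choice gives $u\le C$ on $\partial B_r$. For $|x|<r<|y|$ we have $|x-y|^2\ge(r-|x|)(|y|-r)$, so the second choice gives
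\[
\iint_{|x|<r<|y|}\frac{d\cE}{|x-y|}\le C .
\]
Taking $\phi=\min\{1,(r+\varepsilon-|x|)_+/\varepsilon\}$ in \eqref{flux}, we obtain
\[
F(B_1)\le C+\frac C\varepsilon\,E(B_{r+\varepsilon}\setminus B_r).
\]
As $\varepsilon\to0$, the last term tends to $C\int_{\partial B_r}Ku^{p+1}\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm5}]
We prescribe $f$ and define $K$ from it. Write $x=(x_1,x')$ and $\langle x'\rangle=(1+|x'|^2)^{1/2}$. Since $a>1$, the operator $I$ acts on functions of $x'$ as a positive multiple of the Riesz potential of order $2\sigma$ in $\R^{n-1}$. Let $g=\langle x'\rangle^{-ap}$. We have $ap=a+2\sigma=n-a$, so $2\sigma<ap<n-1$. Therefore $Ig$ is comparable to $\langle x'\rangle^{-a}$.

Let $\chi=\chi(x')\ge0$ be smooth, supported in $\{|x'|<1\}$ and not identically zero. Let $\theta(t)=2-\tanh t$. For $\varepsilon\in(0,1)$ set
\[
f(x)=\theta(\varepsilon x_1)\chi(x')+\varepsilon g(x'),\qquad u=If,\qquad K=f/u^p .
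\]
For fixed $\varepsilon$, the function $f$ is comparable to $g$, and each of its derivatives is bounded by a multiple of $g$. So $u$ is smooth and comparable to $\langle x'\rangle^{-a}$, and $K$ is smooth and lies between two positive constants. By construction $u$ solves \eqref{int}. Hence a constant multiple of $u$ is a bounded positive solution of \eqref{pde}.

It remains to check that $\partial_1K>0$ when $\varepsilon$ is small. With $q=-\partial_1f=\varepsilon|\theta'(\varepsilon x_1)|\chi(x')$, we have
\[
\partial_1\log K=p\,\frac{Iq}{u}-\frac qf .
\]
This is positive for $|x'|\ge1$, where $q=0$. Let $|x'|\le1$. Then $q/f\le\varepsilon|\theta'(\varepsilon x_1)|/\theta(\varepsilon x_1)$. The function $\theta$ satisfies
\[
|\theta'(t+s)|\ge e^{-2|s|}|\theta'(t)|,\qquad|\theta(t+s)-\theta(t)|\le2\min\{1,|s|\}.
\]
Since $1<2a<n$, dominated convergence shows that
\[
\int_{|y'|<2}\min\{1,\varepsilon|y_1|\}\,|y|^{-2a}\,dy\to0\qquad\text{as }\varepsilon\to0 .
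\]
Consequently, uniformly in $x_1\in\R$ and $|x'|\le1$,
\[
Iq\ge\varepsilon|\theta'(\varepsilon x_1)|\,\big(I\chi-o(1)\big),\qquad u=\theta(\varepsilon x_1)\,I\chi+o(1).
\]
The function $I\chi$ has a positive lower bound on $\{|x'|\le1\}$, and $1<\theta<3$. We conclude that
\[
\partial_1\log K\ge\big(p-1-o(1)\big)\,\frac{\varepsilon|\theta'(\varepsilon x_1)|}{\theta(\varepsilon x_1)}>0
\]
for all sufficiently small $\varepsilon$.
\end{proof}

\begin{remark}
The metric $u^{2/a}|dx|^2$ constructed above is comparable to $\langle x'\rangle^{-2}|dx|^2$, and so it is complete. Thus Theorem \ref{thm5} also applies to complete conformal metrics.
\end{remark}

\end{document}
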